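# The optimal rate for estimating the correlation of two uniform attachment trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bäumler, Rácz, Ross and Sridhar showed that the correlation $\alpha$ of two unlabeled uniform attachment trees can be estimated consistently. Their method gives at best a polylogarithmic rate, and they asked for the true rate. We show that for every $\alpha\in(0,1)$ it is
$$n^{-1/2}(\log n)^{\frac{1-\alpha}{2\alpha}+o(1)}.$$
A single polynomial-time estimator attains this rate, and we prove a matching lower bound. We also show that at $\alpha=0$ the rate is only polylogarithmic.

## 1. Introduction

The following model was introduced in [1]. Independently for each $v\in\{1,\dots,n\}$, draw $\omega_v=(\xi_v,p_1(v),p_2(v))$ as follows.

- With probability $\alpha$, the step is *aligned*: $\xi_v=1$, and $p_1(v)=p_2(v)$ is uniform on $\{0,\dots,v-1\}$.
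- Otherwise $\xi_v=0$, and $p_1(v),p_2(v)$ are independent and uniform on that set.

Let $T^i$ be the tree on $\{0,\dots,n\}$ in which $v$ has parent $p_i(v)$. Each $T^i$ is a uniform attachment (UA) tree. We observe the two trees without labels or roots, and write $P_{\alpha,n}$ for the law of this observation.

**Previous results.** Bäumler, Rácz, Ross and Sridhar [1, Theorems 1.1 and 1.2] proved that $\mathrm{TV}(P_{\alpha,n},P_{0,n})\to1$ for fixed $\alpha>0$, and constructed a consistent estimator of $\alpha$. They prove no rate, and note that their approach could give at best $1/\mathrm{polylog}(n)$. Their first open problem asks how fast $\alpha_n$ can approach $\alpha$ while $\mathrm{TV}(P_{\alpha_n,n},P_{\alpha,n})\to1$. Revealing the $\xi_v$ gives the trivial lower bound $n^{-1/2}$. I know of no later improvement of either bound. The subsequent paper [2] concerns independent trees.

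**New results.** Put
$$\gamma(\alpha)=\frac{1-\alpha}{2\alpha},\qquad \rho_n(\alpha)=\frac{(\log n)^{\gamma(\alpha)}}{\sqrt n}.$$

**Theorem 1.** There is an estimator $\hat\alpha_n$, computable in polynomial time, such that for all $a\in(0,1]$ and $\eta>0$,
$$\sup_{\alpha\in[a,1]}P_{\alpha,n}\big(|\hat\alpha_n-\alpha|>\rho_n(\alpha)(\log n)^\eta\big)\to0 .$$
Moreover, $P_{0,n}(\hat\alpha_n=0)\to1$.

**Theorem 2.** Let $0<a<1/2$. For all large $n$ and all $a\le\alpha'\le\alpha\le1-a$,
$$\mathrm{TV}(P_{\alpha',n},P_{\alpha,n})\le C_a(\log\log n)^{6\gamma(\alpha)}\,\frac{\alpha-\alpha'}{\rho_n(\alpha)}.$$

Since $\gamma$ is continuous, these theorems answer the open problem as follows. Fix $\alpha\in(0,1)$ and $\eta>0$, and let $\alpha_n\to\alpha$. Then
$$\mathrm{TV}(P_{\alpha_n,n},P_{\alpha,n})\to\begin{cases}1&\text{if }|\alpha_n-\alpha|\ge\rho_n(\alpha)(\log n)^{\eta},\\ 0&\text{if }|\alpha_n-\alpha|\le\rho_n(\alpha)(\log n)^{-\eta}.\end{cases}$$
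In particular, the parametric rate $n^{-1/2}$ is unattainable. The behavior at zero is different.

**Theorem 3.** If $\alpha_n(\log n)^3\to0$, then $\mathrm{TV}(P_{\alpha_n,n},P_{0,n})\to0$. If $\alpha_n\ge2(\log n)^{-1/4}$, this distance tends to $1$.

Thus no estimator has a polynomial rate uniformly on $[0,1]$. We do not determine the logarithmic exponent at $\alpha=0$, and we do not claim that Theorem 1 is sharp at $\alpha=1$.

**Ideas and credit.** Call the components formed by the aligned edges *clusters*. Informally, a cluster can be recognized in both trees once it has about $\log n$ vertices. About $n(\log n)^{1-1/\alpha}=\rho_n(\alpha)^{-2}$ vertices lie in such clusters, and this is the effective sample size.

From [1] we take the ideas of comparing branch sizes across scales and of using squared differences of child counts. Recursive correlation tests for trees appear in [3, 4]. Identifying a vertex through two separate branches is the "dangling trees trick" of Ganassali and Massoulié [3]. The orthogonal expansion in Section 6 is in the spirit of [4, 5].

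## 2. Preliminaries

Throughout, $n$ is large and the constants $c,C>0$ may depend on $a$. "With high probability" (whp) is uniform over the stated range of $\alpha$. Let $H_n=\sum_{j\le n}1/j$ and
$$D=\lceil(\log\log n)^2\rceil,\qquad k=\lceil\log n\rceil .$$
Fixed powers of $D$ are $(\log n)^{o(1)}$. Also, $e^D$ exceeds every power of $\log n$, while $e^{D^3}=n^{o(1)}$.

For a rooted tree $t$, the *fringe subtree* $t_v$ consists of $v$ and its descendants. A *branch* is the fringe subtree of a child of the root. Write $\mathbf T_u=(T^1_u,T^2_u)$, with the trees rooted at $0$. Let $\mathsf U_h$ be the law of the unlabeled rooted UA tree with $h$ vertices. The *level* of a set $R$ of pairs of rooted trees is
$$\lambda(R)=\sup_{h,h'}(\mathsf U_h\otimes\mathsf U_{h'})(R).$$

We use four standard facts.

**(F1)** Under $\mathsf U_{N+1}$, the branch sizes are distributed as the cycle lengths of a uniform permutation of $N$ elements. Given their sizes, the branches are independent UA trees. The expected number of ordered pairs of distinct branches with sizes $(i,j)$ is at most $1/(ij)$. By [6], the numbers of branches of sizes $1,\dots,b$ are within total variation distance $Cb/N$ of independent Poisson variables with means $1,\dots,1/b$.

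**(F2)** Given their vertex sets, disjoint fringe subtrees of a UA tree are independent UA trees. The same holds for $T^1_v$ and $T^2_{v'}$, given disjoint vertex sets $V,V'$. Indeed, this conditioning constrains each $\omega_w$ separately. For $w\in V\setminus\{v\}$ the constraint is $p_1(w)\in V$ and $p_2(w)\notin V'$, under which $p_1(w)$ is uniform on $V\cap[0,w)$. The case of $V'$ is symmetric.

**(F3)** In a UA tree, for fixed $w$, the events "$u$ is an ancestor of $w$", $u<w$, are independent and have probabilities $1/(u+1)$.

**(F4)** By Chernoff's bound, with probability $1-O(n^{-10})$ every vertex has depth and number of children at most $\log^2n$. Also, $\mathbb P(|T^i_u|>j)=\binom{n-j}{u}/\binom nu\le e^{-uj/n}$.

A *limb* of an unrooted tree is a component with at most $\sqrt n$ vertices obtained by deleting one edge, rooted at the endpoint of that edge. Vertex $0$ lies in a limb only if it has a branch of size at least $n+1-\sqrt n$. By (F1), this has probability $O(n^{-1/2})$. So whp the limbs, which are observable, are exactly the fringe subtrees of size at most $\sqrt n$.

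### The Yule pair

Consider a continuous-time branching process started from one *shared* individual. A shared individual has shared children at rate $\alpha$, and children of types $1$ and $2$ at rate $1-\alpha$ each. An individual of type $i$ has children of type $i$ at rate $1$. At time $s$, let $\tau^i$ be the tree of shared and type-$i$ individuals. Write $\mathsf Q_s$ and $\mathsf E_s$ for probability and expectation.

Each $\tau^i$ is a Yule tree: its size is geometric with mean $e^s$, and given size $h$ its law is $\mathsf U_h$. The number of shared individuals is geometric with mean $e^{\alpha s}$. Given the history of the shared individuals, $\tau^1$ and $\tau^2$ are independent and identically distributed.

The children of an individual, marked by their descendants, form a Poisson process. For a Poisson process $\mathcal X$ with intensity $\nu$, we use the Mecke formula and the Poincaré inequality [7]:
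$$\mathbb E\sum_{x\in\mathcal X}F(x,\mathcal X-\delta_x)=\int\mathbb EF(x,\mathcal X)\,\nu(dx),$$
$$\operatorname{Var}F(\mathcal X)\le\int\mathbb E\big(F(\mathcal X+\delta_x)-F(\mathcal X)\big)^2\nu(dx).$$

**Lemma 4.** Put $s_u=H_n-H_u$. For $u\ge1$, the law of $\mathbf T_u$ is within total variation distance $Cn/u^2$ of the law of $(\tau^1,\tau^2)$ under $\mathsf Q_{s_u}$.

*Proof.* Couple step $w>u$ with a time interval of length $1/w$. Suppose the processes agree so far and have $N$ individuals, the shared ones being those in both subtrees.

In either process, a possible birth of rate $q$ is the only change with probability $(q/w)(1+O(N/w))$. The rates sum to at most $2N$. Any other change has probability $O(N^2/w^2)$. In continuous time it requires two births. In discrete time it requires a non-aligned step that joins both subtrees.

So the coupling fails at this step with probability $O(N^2/w^2)$. The elapsed time is at most $\log(w/u)$, so $\mathbb EN^2\le C(w/u)^2$. Sum over $w$. ∎

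## 3. Two tests

We first construct a test that recognizes a Yule pair and has a very small level.

**Lemma 5.** For each large integer $\ell$, there is a set $R(\ell)$ of pairs of trees, each with at most $m=\lfloor e^{4\ell}\rfloor$ vertices, such that
$$\lambda(R(\ell))\le\exp(-2^{\sqrt\ell}).$$
As $\ell\to\infty$, we have $\mathsf Q_s(R(\ell))\to1$ uniformly for $\alpha\ge\ell^{-1/4}$ and $s\in[3\ell-1,3\ell]$.

*Proof.* **An initial test.** For $0\le j<\ell$, let $I_j=[2^j,2^{j+1})$ and $\pi_j=\exp(-\sum_{h\in I_j}1/h)\ge1/e$. Let $S$ count the $j$ for which neither tree has a branch with size in $I_j$. Let $R_0$ consist of the pairs with both sizes in $(4^\ell,m]$ and
$$S\ge\sum_j\pi_j^2+\ell^{2/3}.$$
By (F1) and Hoeffding's inequality, $\lambda(R_0)\le e^{-2\ell^{1/3}}+C2^{-\ell}$. Hence $H_m^4\lambda(R_0)\le1/e$.

Now work under $\mathsf Q_s$ with $s\in[2\ell,3\ell]$. Each tree has on average $\int_0^se^{-r}(1-e^{-r})^{h-1}dr\le1/h$ branches of size $h$. A Yule tree of age $r$ with $e^r\in[2^{j+1},2^{j+2}]$ has size in $I_j$ with probability at least $1/(4e)$. By conditional independence and Jensen's inequality, both subtrees of a shared child of that age have size in $I_j$ with probability at least $(4e)^{-2}$.

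The expected number of such children is therefore at least $c\alpha$, so $j$ is counted in $S$ with probability at least $\pi_j^2e^{c\alpha}$. Thus
$$\mathsf E_sS\ge\sum_j\pi_j^2+c\ell^{3/4}.$$
Adding a child changes $S$ by at most $2$, and only if one of its subtrees has size below $2^\ell$. Such children have total intensity at most $2\ell$, so $\operatorname{Var}S\le8\ell$. Both tree sizes lie in $(4^\ell,m]$ with probability $1-o(1)$. Chebyshev's inequality gives $\mathsf Q_s(R_0)=1-o(1)$.

**Amplification.** Let $R_{j+1}$ consist of the pairs $(t,t')$ of sizes at most $m$ for which there are two distinct branches $t_1,t_2$ of $t$, and two distinct branches $t_1',t_2'$ of $t'$, with $(t_i,t_i')\in R_j$ for $i=1,2$. By (F1),
$$\lambda(R_{j+1})\le H_m^4\lambda(R_j)^2 .$$
Consequently $H_m^4\lambda(R_j)\le e^{-2^j}$.

Suppose $\mathsf Q_s(R_j)\ge1/2$ for $s\in[2\ell+j\ell^{1/3},3\ell]$, and take $s\in[2\ell+(j+1)\ell^{1/3},3\ell]$. The number of shared children of the root whose pair of subtrees lies in $R_j$ is Poisson with mean at least $\alpha\ell^{1/3}/2\ge\ell^{1/12}/2$. So $\mathsf Q_s(R_{j+1})=1-o(1)$, with an error independent of $j$. By induction, $R(\ell)=R_{\lceil\sqrt\ell\rceil}$ has the required properties. ∎

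For the rest of this section and Section 4, set
$$\ell=\lceil(3\log_2D)^2\rceil,\qquad R=R(\ell),\qquad \varepsilon=e^{-D^3},\qquad M=\lfloor e^D\rfloor .$$
Then $\lambda(R)\le\varepsilon$ and $m=(\log n)^{o(1)}$.

Our second test has a level small enough for a union bound over all pairs of vertices. Let $A$ consist of the pairs $(t,t')$ of sizes at most $M$ for which the bipartite graph
$$\{(v,v'):(t_v,t'_{v'})\in R\}$$
has a matching with $2mk$ edges.

**Lemma 6.** We have $\lambda(A)\le n^{-10}$. For $\alpha\in[a,1]$, put
$$\sigma=3\ell+\alpha^{-1}\log(m^2k).$$
Then $\mathsf Q_s(A)\ge1/2$ for $s\in[\sigma,\sigma+1]$.

*Proof.* A fringe subtree of size at most $m$ meets at most $m$ such subtrees, since they all lie in the maximal one containing it. So from the matching we can greedily select $k$ edges whose subtrees are disjoint in each tree. By (F2) and a union bound over their labels, $\lambda(A)\le(M^2\varepsilon)^k\le n^{-10}$.

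At time $s-3\ell$, the number of shared individuals is geometric with mean at least $m^2k$. It exceeds $m^{3/2}k$ whp. Independently, with probability at least $c$, each of them has a shared child during the next unit of time whose final pair of subtrees lies in $R$. These children give the required matching whp. Finally, $\sigma=O(\log\log n)=o(D)$, so both trees have size at most $M$ whp. ∎

## 4. The estimator: proof of Theorem 1

We use $A$ to identify a vertex in both trees, and then $R$ to match its descendants. False $R$-matches would cause too much bias, so we center the test:
$$K(t,t')=\mathbf 1_R(t,t')-(\mathsf U_{|t|}\otimes\mathsf U_{|t'|})(R).$$
Then $|K|\le1$ and $|K-\mathbf 1_R|\le\varepsilon$. For independent Yule trees of any ages,
$$\mathbb EK=0,\qquad \mathbb EK^2\le\varepsilon. \tag{1}$$

For $v\in t$ and $v'\in t'$, let $g(v,v')$ indicate that there are

- two distinct branches $t_1,t_2$ of $t$ not containing $v$, and
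- two distinct branches $t_1',t_2'$ of $t'$ not containing $v'$,

with $(t_i,t_i')\in A$ for $i=1,2$. Let $\operatorname{sib}(v)$ be the number of siblings of $v$, and let $\deg t$ be the number of children of the root. For a function $f$ of two integers, define
$$\Psi_f(t,t')=\mathbf 1\{\deg t\le D\}\sum_{v,v'}g(v,v')\,K(t_v,t'_{v'})\,f(\operatorname{sib}(v),\operatorname{sib}(v')). \tag{2}$$
The sum is over $v\in t$ and $v'\in t'$ of equal depth, this depth lying in $[2,D]$.

Let $Z_f$ be the sum of $\Psi_f(t,t')$ over all limbs $t$ of $T^1$ and $t'$ of $T^2$. With $f_0(i,j)=i+j$ and $f_1(i,j)=(i-j)^2$, the estimator is
$$\hat\alpha_n=\begin{cases}1-Z_{f_1}/Z_{f_0}&\text{if }Z_{f_0}>\sqrt n,\\ 0&\text{otherwise.}\end{cases}$$

This takes polynomial time. Membership in $R$ is decided by dynamic programming over pairs of vertices, and membership in $A$ by bipartite matching. Each constant in $K$ is found by enumerating at most $(m!)^2=n^{o(1)}$ pairs of labeled trees.

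For the analysis, put $f_*=f_1-(1-\alpha)f_0$. When $Z_{f_0}>\sqrt n$,
$$\hat\alpha_n-\alpha=-Z_{f_*}/Z_{f_0}. \tag{3}$$

From now on $f\in\{f_0,f_*\}$. Let $W$ be the sum of $|f(\operatorname{sib}(v),\operatorname{sib}(v'))|$ over the pairs in (2). If $\Delta$ is the largest number of children of a vertex in either tree, then
$$|\Psi_f|\le W\le(1+\Delta)^{2D+2}. \tag{4}$$
This is at most $e^{D^2}$ when $\Delta\le\log^2n$. Define the truncation $\bar\Psi_f=\Psi_f\mathbf 1\{|\Psi_f|\le e^{D^2}\}$.

### 4.1 Moments for the Yule pair

An *anchor* is a shared child $z$ of the root with $(\tau^1_z,\tau^2_z)\in A$. Put
$$G(s)=\mathsf Q_s(\deg\tau^1\le D-1,\text{ and there are at least two anchors}),\qquad \Lambda(s)=G(s)e^{\alpha s}.$$

**Lemma 7.** For $\alpha\in[a,1]$ and $0\le s\le\log n$,
$$|\mathsf E_s\bar\Psi_{f_*}|\le n^{-2},\qquad \mathsf E_s\bar\Psi_{f_*}^2\le CD^2\Lambda(s)+e^{-D^2},$$
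$$\mathsf E_s\bar\Psi_{f_0}\ge \frac cm\Lambda(s)\,\mathbf 1\{3\ell+1\le s\le D/10\}-e^{-D^2}.$$
For $\alpha=0$, we have $\mathsf E_s|\bar\Psi_{f_0}|\le n^{-2}$.

*Proof.* **Step 1: only anchors matter.** Each tree has $e^s$ individuals on average, and each individual's number of children is dominated by a Poisson$(s)$ variable. Hence $\mathsf Q_s(\Delta\ge j)\le2e^{2s}2^{-j}$. By (4), $\|W\|_4\le e^{D^2}$ and $\mathsf Q_s(W>e^{D^2})\le n^{-10}$.

Define $\Psi^\circ$ by replacing $g(v,v')$ in (2) with the indicator that there are two anchors which are ancestors of neither $v$ nor $v'$. The two indicators agree unless distinct children $z,z'$ of the root satisfy $(\tau^1_z,\tau^2_{z'})\in A$. That event has probability at most $s^2\lambda(A)$. Therefore
$$\|\bar\Psi_f-\Psi^\circ\|_2\le2\|W\|_4\,n^{-9/4}\le n^{-2}.$$
If $\alpha=0$, there are no anchors and $\Psi^\circ=0$. This proves the last assertion.

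Write $\Psi^\circ=\Psi^=+\Psi^{\ne}$, according to whether $v$ and $v'$ are the same individual.

**Step 2: distinct individuals.** Fix a depth $j$, and condition on the genealogy, types and birth times of generations up to $j$. Take distinct $v,v'$ in generation $j$. Every factor of their term other than $K$ is determined by this information and the descendants of the other individuals of generation $j$. Given all of that, $\tau^1_v$ and $\tau^2_{v'}$ are independent Yule trees. By (1), $\mathsf E_s\Psi^{\ne}=0$.

By Cauchy–Schwarz, the square of the depth-$j$ part of $\Psi^{\ne}$ is at most $(\sum|f|)(\sum|f|K^2)$, with sums over distinct $v,v'$ of that depth. The values of $f$ are determined by generations up to $j$, so this has expectation at most $\varepsilon\mathsf E_sW^2$. Thus
$$\|\Psi^{\ne}\|_2\le D\sqrt\varepsilon\,e^{D^2}\le e^{-D^2}.$$

**Step 3: the same individual.** For a shared individual $x$, put
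$$L(x)=\sum_{v\text{ shared child of }x}K(\tau_v^1,\tau_v^2)\,f(\operatorname{sib}_1(v),\operatorname{sib}_2(v)),$$
where $\operatorname{sib}_i$ counts siblings in $\tau^i$. If $x$ has age $r$, the Mecke formula gives
$$\mathsf E_rL=\Big(\alpha\int_0^r\mathsf E_{r'}K\,dr'\Big)\,\mathbb Ef(N_0+N_1,N_0+N_2). \tag{5}$$
Here $N_0,N_1,N_2$ are independent Poisson variables with means $\alpha r,(1-\alpha)r,(1-\alpha)r$. The last factor equals $2r$ for $f_0$ and $2(1-\alpha)r$ for $f_1$. Hence for $f_*$ it vanishes at every age $r$.

The sum $\Psi^=$ runs over the shared children $w$ of the root. The term of $w$ is $\sum_{j=0}^{D-2}Y_j(w)$, where $Y_j(w)$ sums $L(x)$ over the shared individuals $j$ generations below $w$. This term is included exactly when the other children of the root satisfy the event defining $G(s)$.

Shared individuals of depth $j+1$ and age $r$ have intensity $\alpha^{j+1}(s-r)^j\,dr/j!$. So the Mecke formula at the root gives
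$$\mathsf E_s\Psi^==G(s)\int_0^s\sum_{j=0}^{D-2}\frac{\alpha^{j+1}(s-r)^j}{j!}\,\mathsf E_rL\,dr. \tag{6}$$

Take $f=f_*$. Then (6) is zero. Given the process up to one generation, the variables $L(x)$ in that generation are independent and centered, with $\mathsf E_rL^2\le C(1+r)^6$. At most $D^2$ terms $Y_j(w)$ are included in $\Psi^=$. Cauchy–Schwarz and the calculation leading to (6) give
$$\mathsf E_s(\Psi^=)^2\le CD^2G(s)\int_0^se^{\alpha(s-r)}(1+r)^6dr\le CD^2\Lambda(s).$$

Now take $f=f_0$. Replacing $K$ by $\mathbf 1_R$ changes $\Psi^=$ by at most $\varepsilon W$ and makes every term nonnegative. After this replacement, Lemma 5 and (5) give $\mathsf E_rL\ge c$ for $r\in[3\ell,3\ell+1]$. Also $\sum_{j\le D-2}y^j/j!\ge e^y/2$ for $0\le y\le D/10$. So for $3\ell+1\le s\le D/10$, the right side of (6) is at least
$$cG(s)e^{\alpha(s-3\ell-1)}\ge c\Lambda(s)/m .$$
Combining the three steps proves the lemma. ∎

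### 4.2 From the Yule pair to the observed trees

Let $\mathcal U=\{u:n^{0.6}\le u\le n\}$ and $\bar Z_f=\sum_{u\in\mathcal U}\bar\Psi_f(\mathbf T_u)$.

**Lemma 8.** Uniformly for $\alpha\in[0,1]$, whp $|Z_f-\bar Z_f|\le n^{0.45}$.

*Proof.* By Section 2 and Lemma 6, the following hold whp:

- the limbs are the fringe subtrees of size at most $\sqrt n$, and include all $T^i_u$ with $u\in\mathcal U$;
- every vertex has at most $\log^2n$ children, so each term of $Z_f$ has absolute value at most $e^{D^2}=n^{o(1)}$;
- whenever $(T^1_z,T^2_{z'})\in A$, the two vertex sets intersect.

It suffices to bound the expected number of unwanted nonzero terms $\Psi_f(T^1_u,T^2_{u'})$ on this event by $n^{0.4+o(1)}$.

First let $u=u'<n^{0.6}$. A nonzero term requires $\deg T^1_u\le D$. Since $\mathbb E2^{-\deg T^1_u}\le e^{-s_u/2}$, this has probability at most $C2^Dn^{-0.2}$. Summing over $u$ gives $n^{0.4+o(1)}$.

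Now let $u\ne u'$. Call $(z,z')$ *linked* if $T^1_z$ and $T^2_{z'}$ intersect and both have size at most $M$. A vertex lies in at most $M$ such subtrees of each tree. So each $z$ is linked to at most $M^2$ vertices $z'$, and conversely. A nonzero term yields distinct children $z_1,z_2$ of $u$ in $T^1$, and distinct children $z_1',z_2'$ of $u'$ in $T^2$, with each $(z_i,z_i')$ linked.

We count these quadruples by their smallest label $w$. By symmetry, take $w=z_1'$. Reveal $\omega_x$ for all $x>w$, which determines all links among vertices with labels at least $w$. When counting quadruples with $w\in\{z_1,z_2\}$, also reveal $p_1(w)$.

Unless the degree bound has already failed, there are at most $M^2\cdot\log^2n\cdot M^2$ candidates for $(z_1,z_2,z_2')$. Each determines $u$ and $u'$, and requires $p_2(w)=u'$. If $p_1(w)$ was not revealed, this has conditional probability at most $1/w$. If it was, the same bound holds because $u'\ne u=p_1(w)$. The expected number of quadruples is thus at most $CM^4H_n\log^2n=n^{o(1)}$. ∎

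**Lemma 9.** With $\theta_u=(1+s_u)^2$,
$$\operatorname{Var}\bar Z_f\le D^3\sum_{u\in\mathcal U}\theta_u\operatorname{Var}\bar\Psi_f(\mathbf T_u)+ne^{-D^2}.$$

*Proof.* Let $X_{uw}$ be the change in $\mathbb E[\bar\Psi_f(\mathbf T_u)\mid\omega_1,\dots,\omega_w]$ when $\omega_w$ is resampled. Orthogonality of martingale differences gives
$$\operatorname{Var}\bar Z_f=\frac12\sum_w\mathbb E\Big(\sum_uX_{uw}\Big)^2,\qquad \operatorname{Var}\bar\Psi_f(\mathbf T_u)=\frac12\sum_w\mathbb EX_{uw}^2 .$$

The conditional expectation depends only on the two labeled fringe subtrees of $u$ at time $w$. So $X_{uw}=0$ unless $u$ is a proper ancestor of $w$ in one of the two original or two resampled trees. Let $\mathcal A_w$ be the set of these ancestors, and let $N_w=\sum_{u\in\mathcal A_w}\theta_u^{-1}$.

Since $s_u-s_{u+1}=1/(u+1)$,
$$\sum_{u<n}\frac1{(u+1)\theta_u}\le\int_0^\infty\frac{ds}{(1+s)^2}=1 .$$
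By (F3) and Chernoff's bound, $\mathbb P(N_w>D^3)\le Ce^{-D^3/4}$. Also $\mathbb E|\mathcal A_w|^4\le C\log^4n$.

If $N_w\le D^3$, Cauchy–Schwarz gives $(\sum_uX_{uw})^2\le D^3\sum_u\theta_uX_{uw}^2$. Otherwise use $|\sum_uX_{uw}|\le2e^{D^2}|\mathcal A_w|$. This second case contributes at most $Ce^{2D^2-D^3/8}\log^2n\le e^{-D^2}$ for each $w$. ∎

### 4.3 Completing the proof

By Lemma 4, the total variation errors sum to $O(n^{0.4})$ over $u\in\mathcal U$. Both $|\bar\Psi_f|$ and $\theta_u$ are at most $n^{o(1)}$. We may therefore use Lemma 7 for $\mathbf T_u$ in the sums below, at a total cost of $n^{0.4+o(1)}$.

If $\alpha=0$, this gives $\mathbb E|\bar Z_{f_0}|\le n^{0.4+o(1)}$. By Lemma 8, whp $Z_{f_0}\le\sqrt n$ and $\hat\alpha_n=0$.

Let $\alpha\in[a,1]$, and put
$$B=\sum_{u:\ 3\ell+1\le s_u\le D/10}\Lambda(s_u).$$
The number of $u\in\mathcal U$ with $s_u\in[s,s+1]$ is at most $Cne^{-s}$, and is at least $cne^{-s}$ when $s\le D$.

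For $s\in[\sigma+1,\sigma+2]$, Lemma 6 shows that the number of anchors is Poisson with mean at least $\alpha/2$. The root degree has mean $s=o(D)$. Hence $G(s)\ge c$ on this interval, and
$$B\ge cne^{-(1-\alpha)\sigma}=n(\log n)^{-2\gamma(\alpha)-o(1)}. \tag{7}$$

We claim that $\sum_{u\in\mathcal U}\theta_u\Lambda(s_u)\le CD^3B$. There are three ranges.

- If $s<3\ell+1$, then $G(s)\le\mathsf Q_s(|\tau^1|>2mk)\le e^{-2k}\le n^{-2}$. These terms total at most $1$.
- The terms in the range defining $B$ total at most $D^2B$.
- If $s>D/10$, then $s\ge\sigma$ and $G(s)\le\min(1,2^De^{-s/2})$. By (7), these terms total at most
$$Cne^{-(1-\alpha)\sigma}\int_0^\infty(1+s)^2\min(1,2^De^{-s/2})\,ds\le CD^3B.$$

Lemmas 7 and 9, with (7) absorbing the error terms, now give
$$|\mathbb E\bar Z_{f_*}|\le n^{0.45},\qquad \operatorname{Var}\bar Z_{f_*}\le CD^8B,$$
$$\mathbb E\bar Z_{f_0}\ge cB/m,\qquad \operatorname{Var}\bar Z_{f_0}\le n^{1+o(1)}.$$
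By Chebyshev's inequality and Lemma 8, whp $|Z_{f_*}|\le D^5\sqrt B$ and $Z_{f_0}\ge cB/m>\sqrt n$. By (3) and (7),
$$|\hat\alpha_n-\alpha|\le\frac{CmD^5}{\sqrt B}\le\rho_n(\alpha)(\log n)^{o(1)},$$
uniformly for $\alpha\in[a,1]$. ∎

## 5. The lower bound: proof of Theorem 2

Fix $\alpha\in[a,1-a]$ and a function $\phi$ of the observation with $|\phi|\le1$. We prove
$$\Big|\frac d{d\alpha}\mathbb E\phi\Big|\le C\sqrt n\,\Big(\frac{D^3}{\log n}\Big)^{\gamma(\alpha)}. \tag{8}$$
The right side increases with $\alpha$, so integrating (8) proves the theorem.

The derivative equals $\mathbb E[\phi\sum_v\zeta_v]$, where
$$\zeta_v=\frac{\xi_v}\alpha-\frac{1-\xi_v}{1-\alpha}.$$
We split $\zeta_v$ according to the parent of $v$. Most of the resulting terms will be averaged away by symmetry.

### 5.1 Decomposing the derivative

Let $\delta=e^{-D}$. Partition $\{0,\dots,n\}$ into consecutive *blocks* starting at $b_0=0$ and $b_{j+1}=b_j+1+\lfloor\delta b_j\rfloor$. There are at most $e^{2D}$ blocks. If $b(v)$ is the start of the block of $v\ge1$, then $1\le v/b(v)\le1+\delta$.

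For $x<b=b(v)$, define
$$e^i_{vx}=\mathbf 1\{p_i(v)=x\}-\frac1b\mathbf 1\{p_i(v)<b\},\qquad q_{vx}=\frac{v(1-\xi_v)}{1-\alpha}\,e^1_{vx}e^2_{vx},$$
$$y_{vx}=q_{vx}+\Big(\frac{\xi_v}{\alpha}-\frac{v(1-\xi_v)}{1-\alpha}\Big)\mathbf 1\{p_1(v)=p_2(v)=x\}.$$
The outcomes $(1,x,x)$ and $(0,x,x)$ of $\omega_v$ have probabilities $\alpha/v$ and $(1-\alpha)/v^2$. So $y_{vx}-q_{vx}$ has mean zero given $(p_1(v),p_2(v))$. It follows that $\mathbb Ey_{vx}=0$, and that for every function $J$ of $(\omega_w)_{w\ne v}$,
$$\mathbb E[\phi Jy_{vx}]=\mathbb E[\phi Jq_{vx}]. \tag{9}$$

Expanding, and abbreviating $p_i=p_i(v)$,
$$y_{vx}=\mathbf 1\{p_1,p_2<b\}\Big[\frac{\xi_v}\alpha\mathbf 1\{p_1=x\}-\frac{1-\xi_v}{1-\alpha}\,\frac vb\Big(\mathbf 1\{p_1=x\}+\mathbf 1\{p_2=x\}-\frac1b\Big)\Big].$$
Thus $\sum_x|y_{vx}|\le C$ and $\mathbb E|y_{vx}|\le C/v$. By Cauchy–Schwarz, for coefficients $(\beta_x)$ independent of $\omega_v$,
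$$\mathbb E\Big(\sum_x\beta_xy_{vx}\Big)^2\le\frac Cv\sum_x\mathbb E\beta_x^2. \tag{10}$$

Also,
$$\sum_xy_{vx}=\mathbf 1\{p_1,p_2<b\}\Big[\frac{\xi_v}\alpha-\frac vb\,\frac{1-\xi_v}{1-\alpha}\Big].$$
So the variables $\zeta_v-\sum_xy_{vx}$ are independent and centered, with variance $O(\delta)$. Hence
$$\frac d{d\alpha}\mathbb E\phi=\mathbb E\Big[\phi\sum_v\sum_{x<b(v)}y_{vx}\Big]+O(\sqrt{\delta n}). \tag{11}$$

Define a directed, edge-colored graph $\mathcal S$ on $\{0,\dots,n\}$. If $\xi_v=1$, include the edge $v\to p_1(v)$ with color $0$. If $\xi_v=0$, include $v\to p_i(v)$ with color $i$ whenever $p_i(v)\ge b(v)$. Given $\mathcal S$, the unrecorded choices $p_i(v)$ are independent and uniform on $\{0,\dots,b(v)-1\}$.

Call $v\ge1$ *free* if it has no outgoing edge in $\mathcal S$. Let $\mathcal S^{-v}$ be $\mathcal S$ with the outgoing edges of $v$ removed. The clusters are the components of the color-$0$ edges. Put
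$$h=\lfloor\log n/D^2\rfloor,\qquad n_0=\lceil n(D/h)^{1/\alpha}\rceil .$$
A vertex is *old* if the smallest label in its cluster is below $n_0$, and *young* otherwise. Classify a pair $(v,x)$ with $x<b(v)$ as

- *old*, if $x$ is old;
- *large*, if $x$ is young and the component of $x$ or of $v$ in $\mathcal S^{-v}$ has more than $h$ vertices;
- *small*, otherwise.

Components ignore edge directions. The class of $(v,x)$ does not depend on $\omega_v$. We bound the contribution of each class to (11).

### 5.2 Old pairs

Whether $x$ is old depends only on $\omega_1,\dots,\omega_x$. Therefore the sums $\sum_{x\text{ old}}y_{vx}$ are martingale differences in $v$.

Let $O_v$ count the old vertices below $v$. Then $O_v=v$ for $v\le n_0$, and $\mathbb EO_{v+1}=(1+\alpha/v)\mathbb EO_v$ for $v\ge n_0$. So $\mathbb EO_v\le Cn_0(v/n_0)^\alpha$ in the latter range. By (10),
$$\mathbb E\Big(\sum_{(v,x)\text{ old}}y_{vx}\Big)^2\le C\sum_v\frac{\mathbb EO_v}v\le Cn\Big(\frac{n_0}n\Big)^{1-\alpha}\le Cn\Big(\frac{D^3}{\log n}\Big)^{2\gamma(\alpha)}. \tag{12}$$

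### 5.3 Large pairs

We first show that these pairs are rare. For $u\ge n_0$, let $X_u$ count the descendants of $u$ along aligned edges, including $u$. At step $w$, this count increases by one with probability $\alpha/w$ times its current value. Hence, for $j\ge1$,
$$\mathbb E\big[X_u(X_u+1)\cdots(X_u+j-1)\big]=j!\prod_{w=u+1}^n\Big(1+\frac{j\alpha}w\Big)\le j!\,(h/D)^j .$$
Thus $\mathbb Ee^{DX_u/(2h)}\le2$ and $\mathbb E[X_u\mathbf 1\{X_u>h\}]\le2he^{-D/2}$.

Let $N$ count the young vertices whose component in $\mathcal S$ has size greater than $h$. Each lies either in a young cluster of size greater than $h$, or in a cluster of size at most $h$ meeting an edge of color $1$ or $2$. There are at most $2\delta n$ such edges on average. Therefore $\mathbb EN\le Chne^{-D/2}$.

Let $J_{vx}$ indicate that $(v,x)$ is large. If the component of $x$ is responsible, then $x$ is counted in $N$. If the component of $v$ is responsible, then $v\ge n_0$, and $v$ is counted in $N$ provided it is free. Being free is independent of $\mathcal S^{-v}$ and has probability at least $a/2$. So
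$$\sum_{v,x}\frac{\mathbb EJ_{vx}}v\le(H_n+2/a)\,\mathbb EN\le Cne^{-D/2}\log^2n. \tag{13}$$

Put $Y_v=\sum_xJ_{vx}y_{vx}$. Let $\nabla_w$ be the identity minus the operator that averages over $\omega_w$. These are commuting orthogonal projections, and $\nabla_vY_v=Y_v$. Consequently,
$$\mathbb E\Big(\sum_vY_v\Big)^2=\sum_{v,w}\mathbb E[\nabla_wY_v\,\nabla_vY_w]\le\sum_{v,w}\mathbb E(\nabla_wY_v)^2 .$$
By (10), this is at most
$$\sum_{v,x}\frac Cv\Big(\mathbb EJ_{vx}+\sum_{w\ne v}\mathbb E(\nabla_wJ_{vx})^2\Big).$$

The quantity $\mathbb E(\nabla_wJ_{vx})^2$ is the probability that $J_{vx}=1$ and resampling $\omega_w$ changes it to $0$. When $J_{vx}=1$, this value is forced by the coordinates of at most $h+1+\operatorname{depth}_{T^1}(x)$ vertices. These are the tails of $h$ edges spanning $h+1$ vertices of the responsible component, including $x$ or $v$, together with the path from $x$ to the smallest vertex of its cluster. Resampling any other coordinate has no effect.

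By (F4), the inner sum is therefore at most $C\log^2n\,\mathbb EJ_{vx}+Cn^{-9}$. With (13),
$$\mathbb E\Big(\sum_{(v,x)\text{ large}}y_{vx}\Big)^2\le Cne^{-D/2}\log^4n. \tag{14}$$

### 5.4 Small pairs

By (9), we may replace $y_{vx}$ with $q_{vx}$. This vanishes unless $v$ is free, in which case $\mathcal S^{-v}=\mathcal S$.

Condition on $\mathcal S$. Let $\Gamma$ be the group of automorphisms of $\mathcal S$ that preserve each block. The two trees are conditionally independent. Relabeling either one by an element of $\Gamma$ preserves its conditional law and leaves $\phi$ unchanged.

For free $v$, let $O$ be the $\Gamma$-orbit of $(v,x)$, and let $\bar e^i_O$ be the average of $e^i_{v'x'}$ over $(v',x')\in O$. Averaging separately over relabelings of the two trees gives
$$\mathbb E[\phi\,e^1_{vx}e^2_{vx}\mid\mathcal S]=\mathbb E[\phi\,\bar e^1_O\bar e^2_O\mid\mathcal S].$$
For each $v'$, the sum of $e^i_{v'x'}$ over its pairs in $O$ is a centered indicator, with variance at most the number of those pairs divided by $b(v)$. These sums are conditionally independent for different $v'$. Hence
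$$\mathbb E[(\bar e^i_O)^2\mid\mathcal S]\le\frac1{b(v)|O|},\qquad\text{and so}\qquad \big|\mathbb E[\phi q_{vx}\mid\mathcal S]\big|\le\frac C{|O|}.$$
Each orbit thus contributes at most $C$ in total.

The orbit of a small pair is determined by the isomorphism type of the union of its components, with $v,x$ distinguished and each vertex marked by its block. This union has at most $2h$ vertices. Each has at most $e^{2D}$ possible marks and $2(2h+1)^2$ possible sets of outgoing edges. The number of orbits is therefore $e^{O(hD)}=n^{o(1)}$, and small pairs contribute $n^{o(1)}$ to (11).

Combining this with (11), (12), (14) and Cauchy–Schwarz proves (8). ∎

## 6. Correlation near zero: proof of Theorem 3

**Detection.** Take $\ell=\lfloor(\log n)/10\rfloor$, and declare correlation if some pair of limbs lies in $R(\ell)$. Under $P_{0,n}$, this has probability at most $n^2\exp(-2^{\sqrt\ell})+o(1)=o(1)$.

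If $\alpha_n\ge2(\log n)^{-1/4}$, then $\alpha_n\ge\ell^{-1/4}$. Choose $u$ with $s_u\in[3\ell-1,3\ell]$, so that $u\asymp n^{0.7}$. By Lemmas 4 and 5, whp $\mathbf T_u\in R(\ell)$. Both subtrees then have size at most $e^{4\ell}\le n^{0.4}$, so they are limbs.

**Impossibility.** Now use the blocks $\{0\}$ and $[2^i,2^{i+1})\cap[0,n]$. Give the observer more information: the *shape* of each tree, meaning the unlabeled rooted tree with each vertex marked by its block. Let $\mu$ be the law of one shape, and $\mu_\alpha$ the law of the pair.

A *piece* is a component of the subgraph induced by one block. Call a shape *tame* if all its pieces have at most $4k$ vertices. A piece with smallest label $u\ge1$ lies in the fringe subtree of $u$ at time $2u$. By (F4), that subtree has more than $4k$ vertices with probability at most $e^{-2k}$. So each shape is tame with probability at least $1-1/n$.

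Work in $L^2$ of the product space of parent choices of one labeled UA tree $T$. Let $\Pi_j$ be the orthogonal projection onto degree $j$ of its Hoeffding decomposition. The second tree is obtained from the first by keeping each coordinate with probability $\alpha$ and resampling it otherwise. Hence
$$\mathbb E[F(T^1)F'(T^2)]=\sum_j\alpha^j\langle\Pi_jF,F'\rangle .$$
Let $\mathcal V$ be the span of the orthonormal functions $e_t=\mathbf 1_t/\sqrt{\mu(t)}$, over tame shapes $t$. By Bessel's inequality,
$$\sum_{t,t'\text{ tame}}\frac{(\mu_\alpha(t,t')-\mu(t)\mu(t'))^2}{\mu(t)\mu(t')}\le\sum_{j\ge1}\alpha^{2j}\sum_{t\text{ tame}}\|\Pi_je_t\|^2\le\sum_{j\ge1}\alpha^{2j}\dim(\Pi_j\mathcal V). \tag{15}$$

We claim that $\dim(\Pi_j\mathcal V)\le(C\log^6n)^j$. The range of $\Pi_j$ lies in the span of the indicators $\mathbf 1\{E\subset T\}$, where $E$ is a set of $j$ labeled directed edges. So it suffices to bound the dimension spanned by the vectors
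$$\big(\mathbb P(E\subset T\mid t)\big)_{|E|=j},\qquad t\text{ tame}.$$

Given its shape $t$, the tree $T$ is obtained from a uniform labeling of $t$ that respects the blocks and increases away from the root. The vector above is the sum, over $j$-edge subsets $E_0$ of $t$, of the law of the labeled image of $E_0$.

Condition further on the relative order of the labels within each piece. Each block is then divided uniformly among its pieces, subject to their sizes, independently across blocks. The conditional law of the image of $E_0$ therefore depends only on the isomorphism type of the following diagram:

- its nodes are the pieces touched by $E_0$, each marked with its block and size;
- its directed edges are those of $E_0$, each marked with the ranks of its endpoints within their pieces.

Apart from loops, the diagram is a forest, because it arises by contracting subtrees of a tree. Replacing loops by marked pendant edges shows that there are at most $C^j$ underlying directed multigraphs. There are at most $2j$ nodes and exactly $j$ edges, each with $O(\log^2n)$ possible marks. So there are at most $(C\log^6n)^j$ diagrams. Every vector above is a linear combination of their laws, which proves the claim.

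If $\alpha_n\log^3n\to0$, the right side of (15) tends to zero. By Cauchy–Schwarz and the bound on non-tame shapes, $\mathrm{TV}(\mu_{\alpha_n},\mu\otimes\mu)\to0$. The observed trees are functions of the shapes, so the theorem follows. ∎
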